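# A one-page proof of the minimum message size for private information retrieval from MDS-coded databases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Tian, Sun and Liu proved that a capacity-achieving linear scheme for privately retrieving one of $K$ messages from $(N,T)$ MDS-coded servers has minimum message size $\operatorname{lcm}(N-T,T)$, provided $K>T/\gcd(N,T)$. We give a short, self-contained proof. The lower bound needs one counting inequality and one increasing sequence of integers. The construction is read off a Latin rectangle. The same proof shows that, at any fixed code rate $T/N$, the threshold on $K$ can be taken logarithmic in $T/\gcd(N,T)$.

## 1. The theorem

We use the model of [1, Definition 1]. Fix integers $0<T<N$ and a finite field $\mathbb F$. Write

$$p=\gcd(N,T),\qquad N-T=pr,\qquad T=ps,\qquad \rho=T/N,$$

$$\Lambda=\operatorname{lcm}(N-T,T)=rT=s(N-T).$$

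**Storage.** There are $K$ messages $W_1,\dots,W_K\in\mathbb F^L$. The *message size* $L$ is a positive multiple of $T$. Each of $N$ servers stores $L/T$ linear combinations of the symbols of each message, and the shares of any $T$ servers determine that message. Different messages may use different codes. Since $T$ shares contain exactly $L$ symbols, the map from a message to any $T$ of its shares is a bijection.

**Retrieval.** To retrieve $W_k$, the user draws a discrete random key, independent of the messages, and computes one query for each server. A server answers with a possibly empty list of linear combinations of its stored symbols. Their number and coefficients are determined by its query. A *linear scheme* must satisfy two conditions.

- *Correctness:* the answers, the key and $k$ determine $W_k$.
- *Privacy:* the distribution of each server's query does not depend on $k$.

Let $D$ be the expected total number of answer symbols. The scheme is *capacity-achieving* if

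$$D=L\,(1+\rho+\dots+\rho^{K-1}).$$

**Theorem 1.**

**(a)** In every capacity-achieving linear scheme, either $\Lambda$ divides $L$, or $L>(K-1)(N-T)$.

**(b)** For every $K$ and every linear $[N,T]$ MDS code over $\mathbb F$, there is a capacity-achieving linear scheme that uses this code and has $L=\Lambda$.

If $K>s$, then $(K-1)(N-T)\ge\Lambda$. So Theorem 1 contains the main theorem of [1]:

> For $K>T/\gcd(N,T)$, the minimum message size of a capacity-achieving linear scheme is $\operatorname{lcm}(N-T,T)$.

## 2. Previous work and what is new

Sun and Jafar [4] found the capacity for $T=1$, and Banawan and Ulukus [5] found it for all $T$. Tian, Sun and Chen [3] showed that the minimum message size for $T=1$ is $N-1$.

The theorem above is due to Zhou, Tian, Sun and Liu [1]. Independently, Zhu, Yan, Qi and Tang [2] proved it under the weaker hypothesis

$$K>\Big\lfloor s-\frac{T}{N-T}\Big\rfloor+1 .$$

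Theorem 1 covers this range too: if $L<\Lambda$, then $L\le\Lambda-T$, and (a) gives $K-1<s-T/(N-T)$. I know of no later proof, and recent work [6] still cites these two papers for the result.

**The main new step is in the lower bound.** The converse in [1] consists of Lemmas 7–11 and Theorems 4–5 of that paper. It runs as follows.

1. It extracts structural properties from an entropy recursion, for every ordering of the messages.
2. It derives a dimension identity at the top level of the recursion and applies it to an extremal query.
3. It obtains the factor $K-1$ by a separate argument. This compares two arrays of conditional entropies and mutual informations across all the messages, and uses superadditivity of mutual information.

Here we fix one ordering and use the dimension identity at *every* level of the recursion. Unless $\Lambda$ divides $L$, the largest rank of an answer must increase at each level. The factor $K-1$ then just counts levels. The third stage, the other orderings and all entropy calculations disappear. The argument also gives an exponential bound (Corollary 2) that does not follow from the theorems of [1, 2].

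This step-by-step comparison is with [1]. For the converse of [2], I compare only the statements.

**What is borrowed.** Steps 1 and 2 below are a counting form of the recursion in [4, 5]. Studying its equality case comes from [3, 1]. For $k=K$, the identity in Step 3 corresponds to Lemmas 9 and 10 of [1], and the use of an extremal query is also from [1].

The construction streamlines Construction A of [1], which builds on the shifted queries of [3]. Its cost is computed as in [2]. The Latin-rectangle form lets one scheme replace the three in [1], including their upload bounds (Section 5.1).

No cited result is used in any proof. Sections 3 and 4 are the whole proof of Theorem 1.

## 3. The lower bound: proof of Theorem 1(a)

A *run for $k$* is an execution of the scheme that retrieves $W_k$ with a fixed key value of positive probability. In any run, let $x_j(n)$ be the rank of server $n$'s answer as a linear function of $W_1,\dots,W_j$, with the later messages set to zero. This integer depends only on $j$, the server and its query. Clearly

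$$0=x_0(n)\le x_1(n)\le\dots\le x_K(n)\le\text{length of the answer}.$$

**Step 1: count.** In every run for $k$, and for every set $S$ of $T$ servers,

$$\sum_{n=1}^N x_k(n)\ \ge\ L+\sum_{n\in S}x_{k-1}(n).\tag{1}$$

To see this, set the messages after $W_k$ to zero and count the possible $N$-tuples of answers. There are at most $|\mathbb F|^{\sum_n x_k(n)}$ of them. Now fix $W_k$ and vary $W_1,\dots,W_{k-1}$. The shares of these messages at the servers in $S$ take all combinations of values. So the answers from $S$ alone take $|\mathbb F|^{\sum_{n\in S}x_{k-1}(n)}$ values. By correctness, the $|\mathbb F|^L$ choices of $W_k$ give disjoint sets of $N$-tuples. This proves (1).

**Step 2: average.** Put $D_j=\mathbb E\sum_n x_j(n)$. By privacy, $D_j$ does not depend on which message is requested. Averaging (1) over the key and a uniformly random $S$ gives $D_k\ge L+\rho D_{k-1}$. Since $D_0=0$,

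$$D\ \ge\ D_K\ \ge\ L(1+\rho+\dots+\rho^{K-1}).$$

A single strict instance of (1) would make this bound strict. So in a capacity-achieving scheme, (1) is always an equality.

**Step 3: take maxima.** Let $h_j$ be the largest value of $x_j(n)$ over all servers and all runs. Fix $k\in\{1,\dots,K\}$. By privacy, a query that attains $h_{k-1}$ is also sent to the same server in some run for $k$. Consider that run.

Equality in (1) shows that $\sum_{n\in S}x_{k-1}(n)$ does not depend on $S$. Since $0<T<N$, exchanging one server of $S$ for another shows that all $N$ numbers $x_{k-1}(n)$ are equal. So they all equal $h_{k-1}$, and

$$\sum_n x_k(n)=L+Th_{k-1}.$$

Each term on the left lies between $h_{k-1}$ and $h_k$. Therefore

$$\boxed{\,Nh_{k-1}\ \le\ L+Th_{k-1}\ \le\ Nh_k\,}\qquad(1\le k\le K).\tag{2}$$

Suppose $\Lambda\nmid L$. Since $T\mid L$, this means $(N-T)\nmid L$, so the first inequality in (2) is always strict. Hence $0=h_0<h_1<\dots<h_K$. The same strict inequality for $k=K$ gives

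$$L>(N-T)\,h_{K-1}\ge (N-T)(K-1).\qquad\blacksquare$$

## 4. The construction: proof of Theorem 1(b)

Let $m=r+s=N/p$. Take an $r\times s$ array $a(i,t)$ over $\mathbb Z_m$ with no repeated entry in any row or column, for example $a(i,t)=i+t$. Encode message $j$ as $r$ codewords $c^{j,1},\dots,c^{j,r}$ of the MDS code, and give their $n$th coordinates to server $n$. Thus $L=rT=\Lambda$.

To retrieve $W_k$, draw $f$ uniformly from $\mathbb Z_m^K$. Send server $n$ the query $q=f+ne_k$, where $e_k$ is the $k$th unit vector. For each column $t$, the server returns

$$\sum_{(j,i)\,:\ a(i,t)=q_j}c^{j,i}_n .$$

A sum with no terms is not sent, and the user reads it as $0$.

**Privacy.** Each query is uniform on $\mathbb Z_m^K$.

**Cost.** A column misses $s$ of the $m$ residues, so each sum has no terms with probability $(s/m)^K=\rho^K$. Since $L=Ns(1-\rho)$,

$$D=Ns(1-\rho^K)=L(1+\rho+\dots+\rho^{K-1}).$$

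**Correctness.** Label server $n$ by $f_k+n\in\mathbb Z_m$, so that each residue labels $p$ servers. Fix a column $t$. The terms with $j\ne k$ have the same indices $(j,i)$ at every server, so their totals form a codeword. The $ps=T$ servers whose labels are missing from the column have no other terms, so they reveal this codeword. Subtracting it, the user learns $c^{k,i}_n$ for each $i$ and each server $n$ labelled $a(i,t)$.

Row $i$ has $s$ distinct entries. So the columns together give $ps=T$ coordinates of $c^{k,i}$, which determine it. $\blacksquare$

## 5. Complements

Nothing in this section is needed for Theorem 1.

### 5.1 Upload cost

The upload cost is $\sum_n\log_2|\mathcal Q_n|$, where $\mathcal Q_n$ is the set of possible queries to server $n$. Two variants of Section 4 give the upload bounds of [1].

- Draw $f$ uniformly from the vectors with coordinate sum $0$. Server $n$'s query is then uniform on the vectors with sum $n$, whatever $k$ is. The query to a uniformly random server is still uniform on $\mathbb Z_m^K$, so $D$ is unchanged. The upload cost is $N(K-1)\log_2(r+s)$. With $a(i,t)=i-t$, this is Construction A of [1].

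- Take $a(i,t)=(i+t)\bmod\max(r,s)$. All residues absent from the array have the same effect, so they can be sent as one symbol. The upload cost is $NK\log_2(\max(r,s)+1)$. This is the bound that Construction B of [1] obtains with two separate schemes and an auxiliary MDS code.

### 5.2 A logarithmic threshold

**Corollary 2.** Let $K\ge2$. In every capacity-achieving linear scheme, either $\Lambda\mid L$ or

$$L>(N-T)\,(N/T)^{K-2}.$$

In particular, the minimum message size is $\Lambda$ whenever $K\ge 2+\log_{N/T}s$.

*Proof.* Put $d_k=L-(N-T)h_k$, so that $d_0=L$. The second inequality in (2) rearranges to $d_k\le\rho\,d_{k-1}$. If $\Lambda\nmid L$, we showed that $d_{K-1}>0$ and $h_{K-2}<h_{K-1}$. Hence

$$N-T<d_{K-2}\le\rho^{K-2}L.$$

The last claim follows from $\Lambda=s(N-T)$ and Theorem 1(b). $\blacksquare$

For example, when $(N,T)=(129,64)$, both [1] and [2] require $K\ge65$. Corollary 2 requires only $K\ge8$.

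### 5.3 Theorem 1(a) is exact at $L=T$

Theorem 6 of [1] shows that $L=T$ is possible when $K=2$ and $T\ge N-T$. Here is the answer for every $K$.

**Proposition 3.** For any linear $[N,T]$ MDS code, a capacity-achieving linear scheme with $L=T$ exists if and only if $(N-T)\mid T$ or $T>(K-1)(N-T)$.

*Proof.* Necessity is Theorem 1(a). If $(N-T)\mid T$, then $\Lambda=T$ and Theorem 1(b) applies. So put $u=N-T$ and assume $T>(K-1)u$.

Store message $j$ as one codeword $c^j$. A query is a family of disjoint nonempty subsets of $\{1,\dots,K\}$, called blocks. Server $n$ returns $\sum_{j\in B}c^j_n$ for each block $B$.

We build queries one index at a time, in the style of the Chinese restaurant process [7]. Given a family $P$ with $b\le K-1$ blocks and a new index $j$, form this list of $N$ families:

- $u$ copies of $P$;
- for each block, $u$ copies of $P$ with $j$ added to that block;
- $T-bu$ copies of $P$ with the new block $\{j\}$.

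To retrieve $W_k$, start with $P$ empty. For each $j\ne k$ in turn, replace $P$ by a uniformly random entry of its list. Finally, deal the $N$ entries of the list for $(P,k)$ to the servers in uniformly random order.

*Privacy.* Each server's query is the result of $K$ uniform steps. A given query with $b$ blocks determines all the intermediate families. The $b$ steps that open a block have probabilities $(T-iu)/N$ for $0\le i<b$. Every other step has probability $u/N$. The product does not depend on $k$.

*Cost.* A step turns $b$ blocks into $b+(T-bu)/N=\rho(1+b)$ blocks on average. Hence $D=N(\rho+\dots+\rho^K)=T(1+\rho+\dots+\rho^{K-1})$.

*Correctness.* Each block $B$ of $P$ reaches $N-u=T$ servers unchanged, so the user learns the codeword $\sum_{j\in B}c^j$. The user can therefore extract $c^k_n$ from each of the $T$ servers whose query contains $k$. These coordinates determine $c^k$. $\blacksquare$

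## References

Numbered statements of [1] refer to its arXiv version.

[1] R. Zhou, C. Tian, H. Sun and T. Liu, *Capacity-achieving private information retrieval codes from MDS-coded databases with minimum message size*, IEEE Trans. Inf. Theory 66 (2020). arXiv:1903.08229.

[2] J. Zhu, Q. Yan, C. Qi and X. Tang, *A new capacity-achieving private information retrieval scheme with (almost) optimal file length for coded servers*, IEEE Trans. Inf. Forensics Secur. 15 (2020). arXiv:1903.06921.

[3] C. Tian, H. Sun and J. Chen, *Capacity-achieving private information retrieval codes with optimal message size and upload cost*, IEEE Trans. Inf. Theory 65 (2019). arXiv:1808.07536.

[4] H. Sun and S. A. Jafar, *The capacity of private information retrieval*, IEEE Trans. Inf. Theory 63 (2017). arXiv:1602.09134.

[5] K. Banawan and S. Ulukus, *The capacity of private information retrieval from coded databases*, IEEE Trans. Inf. Theory 64 (2018). arXiv:1609.08138.

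[6] G. S. Dornadula, M. Pant, G. R. Kurri and P. Krishnan, *On the optimal message size in PIR under arbitrary collusion patterns*, arXiv:2601.18440 (2026).

[7] J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Mathematics 1875, Springer, 2006.
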